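\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Permanent Trapping and Small-Mass Laws for a Mass-With-Mass Defect in a Hertzian Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vibrational energy that a mass-with-mass defect retains after a pulse has crossed an uncompressed granular chain. For a finite chain we prove that this energy converges as $t\to\infty$ at every mass ratio $\eps$, and that its limit is generically positive. For a resonator that starts at rest we find the limit as $\eps\to0$. It equals $\eps^{7/2}$ times an explicit interference factor, built from the instants at which the gaps next to the defect close or open, and it is generically non-monotonic in $\eps$. For an exact solitary wave in the infinite chain we prove that the residual oscillation has energy $O(\eps^{13/2}(L\ln L)^3)$, where $L=\ln(1/\eps)$. We obtain its leading term whenever the linear response to the added mass opens a gap at the defect. Both laws differ from the order $\eps^5$ predicted by Nesterenko's approximation.
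\end{abstract}

\maketitle

\section{Introduction}

A line of elastic spheres that just touch is a medium without linear sound. The force between neighbors grows like the $3/2$ power of their overlap and vanishes once a gap appears. A localized impact travels as a narrow solitary wave, for which Nesterenko found a compactly supported approximation~\cite{nesterenko}. The exact wave is known to exist and to have doubly exponential tails~\cite{FW,EP,SK}. Computations show that an impact also breaks the chain apart behind the wave~\cite{hinch}.

Kevrekidis, Vainchtein, Serra Garcia and Daraio~\cite{KVSD} attached a linear oscillator to one bead. Their simulations indicate that this mass-with-mass (MwM) defect keeps part of the incident energy, in an amount that varies non-monotonically with the mass ratio $\eps$. For small $\eps$ they drove the oscillator with Nesterenko's wave. The resulting formula has the right frequency and an amplitude of order $\eps^{5/2}$, hence an energy of order $\eps^5$. As they point out, it does not reproduce the computed amplitude. They left the non-monotonic dependence unexplained.

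Resonator defects have since been studied experimentally and numerically in woodpile lattices~\cite{hauver}, and in bead chains, where the absorbed energy was related to the spectrum of the pulse~\cite{vasconcellos}. For chains with a resonator on every bead there are existence theorems for solitary waves~\cite{KSX,FGW}, formal exponential asymptotics for their oscillatory tails~\cite{DL}, and approximation theorems for light resonators~\cite{HW}. We know of no published proof that a defect retains energy for all time, and of no published rigorous asymptotics for the amount.

In this paper we address both questions for the full lattice equations. The basic mechanism goes back to Rayleigh~\cite{rayleigh}, who estimated the vibration excited in a single Hertzian collision from the singular behavior of a prescribed contact force. A chain raises three further difficulties. Contacts may graze or reclose, the resonator acts back on the beads over an infinite time, and an exact solitary wave has no contact singularity at all. In the last case the relevant singularity has to be created by the defect itself.

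Section~\ref{sec:model} sets up the model, and Section~\ref{sec:results} states the results. Section~\ref{sec:long} treats the long-time dynamics at any mass ratio. Section~\ref{sec:small} proves the asymptotic laws, first for the finite chain and then for the solitary wave. Section~\ref{sec:concl} lists what remains open.

\section{The model}
\label{sec:model}

We use the dimensionless equations of Ref.~\cite{KVSD} and retain the spring constant $\kappa>0$, which is set to one there:
\begin{equation}
\ddot u_n=F_n-F_{n+1}-\kappa(u_0-v_0)\delta_{n0},\qquad \eps\ddot v_0=\kappa(u_0-v_0).
\label{model}
\end{equation}
Here $r_n=u_{n-1}-u_n$ is the overlap at contact $n$, and $F_n=f(r_n)$ with $f(r)=r_+^{3/2}$. The contact potential is $W(r)=\frac25r_+^{5/2}$. The defect lies between contacts $0$ and $1$. A \emph{finite chain} has beads $-N_-\le n\le N_+$, with $N_\pm\ge1$, and free ends, $F_{-N_-}=F_{N_++1}=0$. The \emph{impulse data} of Ref.~\cite{KVSD} are
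\begin{equation}
u_n(0)=v_0(0)=\dot v_0(0)=0,\qquad \dot u_n(0)=\delta_{nj},\qquad j<0.
\label{impulse}
\end{equation}

To separate the vibration of the defect from its translation, set
\[
w=u_0-v_0,\quad \mu=\frac{\eps}{1+\eps},\quad \omega^2=\frac\kappa\mu,\quad x_n=u_n-\mu w\delta_{n0},\quad m_n=1+\eps\delta_{n0}.
\]
Then \eqref{model} becomes
\begin{equation}
m_n\ddot x_n=F_n-F_{n+1},\qquad \ddot w+\omega^2w=g,\qquad g=F_0-F_1.
\label{split}
\end{equation}
The conserved energy is $\frac12\sum m_n\dot x_n^2+\sum W(r_n)+I$, where
\begin{equation}
I=\frac\mu2(\dot w^2+\omega^2w^2)=\frac\mu2|z|^2,\qquad z=e^{-i\omega t}(\dot w+i\omega w),\qquad \dot z=e^{-i\omega t}g.
\label{z}
\end{equation}
We measure trapping by the vibrational energy $I$. The diagnostic of Ref.~\cite{KVSD} is the energy of the three central sites. It is at least $I$, and also includes the kinetic energy of their drift.

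Our reference motion is that of a \emph{rigid chain}, which has no resonator and whose bead $0$ has a given mass. Its quantities carry a superscript $\circ$. We write $A\lesssim B$ if $|A|\le CB$ with $C$ independent of the parameter being varied, and $A\asymp B$ if also $B\lesssim A$. In a finite chain, $C$ may depend on the length and on the initial data.

\section{Main Results}
\label{sec:results}

The first result says that the defect cannot lose all of its energy by slow leakage.

\begin{theorem}\label{thm:limit}
In a finite chain with any $\eps,\kappa>0$, the limit $I_\infty=\lim_{t\to\infty}I(t)$ exists for all initial data. If $I_\infty=0$, then $w$ vanishes identically after a finite time. The data for which this happens lie in a countable union of $C^1$ submanifolds of codimension two.
\end{theorem}

This does not decide whether $I_\infty>0$ when the resonator starts at rest, which we consider next. Call initial data \emph{admissible} if $w(0)=\dot w(0)=0$ and the rigid chain with the same bead data has $F_0^\circ=F_1^\circ=0$ on some interval $[-\tau,0]$. The mass of bead $0$ plays no role in this condition. It holds if $r_0(0),r_1(0)<0$. It also holds for \eqref{impulse}, because for small $t<0$ contact $j+1$ is open and the beads $n>j$ are at rest.

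\begin{theorem}\label{thm:soft}
Fix admissible data in a finite chain, and let bead $0$ of the rigid chain have mass $1$. As $\eps\to0$, uniformly in $\kappa>0$,
\begin{equation}
I_\infty=\frac\eps2\Bigl(|\hat g^\circ(\omega)|^2+O(\eps^{1/2})\Bigr),\qquad \hat g^\circ(\omega)=\int_0^\infty e^{-i\omega t}g^\circ(t)\,dt.
\label{soft}
\end{equation}
For the impulse data, with any $j$ and any chain length, the zeros of $\hat g^\circ$ form a discrete set. If $\Omega>0$ is not one of them and $\kappa=\Omega^2\eps$, then $I_\infty\asymp\eps$, so the trapping is permanent.
\end{theorem}

At fixed $\kappa$ we have $\omega\to\infty$, and the error in \eqref{soft} exceeds the main term. To treat this regime, define a \emph{gap event} to be a simple zero $t_k\ge0$ of $r_{n_k}^\circ$ with $n_k\in\{0,1\}$. Its slope $s_k=\dot r_{n_k}^\circ(t_k)$ is positive when a gap closes and negative when one opens. We shall see that there are finitely many events. Put
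\begin{equation}
S(\omega)=\sum_k(-1)^{n_k}|s_k|^{3/2}\exp\Bigl(-i\omega t_k-\frac{5\pi i}4\operatorname{sgn}s_k\Bigr).
\label{S}
\end{equation}

\begin{theorem}\label{thm:stiff}
Fix admissible data in a finite chain. Let $\omega\to\infty$ in one of two ways: $\eps\to0$ at fixed $\kappa$, or $\kappa\to\infty$ at any fixed $\eps$. Give bead $0$ of the rigid chain mass $1$ in the first case and $1+\eps$ in the second. Then
\begin{equation}
I_\infty=\frac{9\pi}{32}\,\kappa^{-5/2}\mu^{7/2}\Bigl(|S(\omega)|^2+O(\omega^{-1/2})\Bigr).
\label{law1}
\end{equation}
\end{theorem}

The first limit is the one considered in Ref.~\cite{KVSD}. In the scaling of that paper, the second is the limit of slow impacts.

\begin{corollary}\label{cor}
(i) If $S\not\equiv0$, then $\limsup_{\omega\to\infty}\kappa^{5/2}\mu^{-7/2}I_\infty>0$. This applies to the impulse data with $j=-1$. It applies for every $j<0$ if beads $-1$ and $0$ start with a sufficiently small positive clearance.

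(ii) For almost all bead data with $r_0(0),r_1(0)<0$ and $g^\circ\not\equiv0$ on $[0,\infty)$, the function $|S|$ is not constant. Whenever $|S|$ is not constant and $\kappa$ is fixed, $I_\infty$ is monotone on no interval $0<\eps<\eps_0$.
\end{corollary}

In the computations of Ref.~\cite{hinch}, the separation speeds decrease exponentially with the distance from the impact. For a distant impact it is therefore natural to start instead from an exact solitary wave in the infinite chain. By rescaling, which changes only $\kappa$, we may take its speed to be one. Then $r_n^\circ(t)=R(t-n)$, where
\begin{equation}
R=\Lambda*R^{3/2},\qquad \Lambda(t)=(1-|t|)_+ .
\label{profile}
\end{equation}
This equation has a nonzero, nonnegative, even solution that is nonincreasing on $[0,\infty)$ and tends to zero~\cite{EP,SK}. Fix any such $R$. By \eqref{profile} it is positive and smooth. Let $U_n(t)$ be the corresponding displacements and $R_n(t)=R(t-n)$, so that $g^\circ=f(R_0)-f(R_1)$.

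The linear response of the wave to extra mass at bead $0$ solves
\begin{equation}
\ddot\varphi_n=f'(R_n)\sigma_n-f'(R_{n+1})\sigma_{n+1}-g^\circ\delta_{n0},\qquad \sigma_n=\varphi_{n-1}-\varphi_n .
\label{linear}
\end{equation}
We take the solution given by Duhamel's formula from $t=-\infty$. The coefficients are bounded and $R$ decays faster than any exponential, so this solution exists in $\ell^\infty$ and grows at most exponentially. Each $\ddot\sigma_n$ then decays faster than any exponential. Hence there are constants $\alpha_n,\beta_n$, depending only on $R$, such that
\begin{equation}
\sigma_n(t)=\alpha_n+\beta_nt+o(1),\qquad \dot\sigma_n(t)=\beta_n+o(1),\qquad t\to\infty.
\label{beta}
\end{equation}

Let $L=\ln(1/\eps)$, and choose $T=T(\eps)$ with $T/\ln L\to\infty$ and $T/L\to0$. Start \eqref{model} at any time not later than $-T$, with $u_n=U_n$, $\dot u_n=\dot U_n$ and $w=\dot w=0$. By time $T$ the wave has passed. A contact may still carry a weak force, which deflects the spring quasistatically. To isolate the oscillation, fix $\psi\in C_c^\infty(0,1)$ with integral one and set
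\[
z_{\rm osc}=\int_0^1\psi(s)z(T+s)\,ds,\qquad I_{\rm osc}=\frac\mu2|z_{\rm osc}|^2.
\]
If the defect oscillates freely on $[T,T+1]$, then $I_{\rm osc}=I(T)$.

\begin{theorem}\label{thm:wave}
Fix $\kappa$ and let $\eps\to0$. For each $n\in\{0,1\}$ with $\beta_n<0$, define $\tau_n>0$ by $R(\tau_n)=\eps|\beta_n|\log_{3/2}L$. Then $r_n$ has exactly one zero $t_n$ in $(0,T+1]$, and
\[
t_n=n+\tau_n+o(1),\qquad |\dot r_n(t_n)|=(1+o(1))|\dot R(\tau_n)|\asymp\eps L\ln L.
\]
For all values of $\beta_0$ and $\beta_1$,
\begin{equation}
I_{\rm osc}=\frac{9\pi}{32}\,\kappa^{-5/2}\mu^{7/2}\,\biggl|\sum_{n\in\{0,1\}:\ \beta_n<0}(-1)^n|\dot r_n(t_n)|^{3/2}e^{-i\omega t_n}+O\bigl((\eps L)^{3/2}\bigr)\biggr|^2 .
\label{law2}
\end{equation}
In particular, $I_{\rm osc}\lesssim\eps^{13/2}(L\ln L)^3$. If exactly one of $\beta_0,\beta_1$ is negative, this is the exact order.
\end{theorem}

Thus the order $\eps^5$ is too large for the exact wave, whatever the signs of $\beta_0$ and $\beta_1$. It is produced by the artificial edges of the compact profile. At $\eps=0.1$, Ref.~\cite{KVSD} reports a permanent gap to the left of the defect and prolonged contact to its right. This suggests that $\beta_0<0$, but we do not prove it.

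\section{Analysis of the long-time dynamics}
\label{sec:long}

The use of monotone momenta below is standard for repulsive particles on a line; see, e.g., Ref.~\cite{GZ}.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Energy conservation bounds the velocities and bounds each $r_n$ from above. The flow $\Phi_t$ is therefore global, and it is $C^1$ because $f$ is. The bounded quantity $P_n=\sum_{k\ge n}m_k\dot x_k$ satisfies
\begin{equation}
\dot P_n=F_n\ge0.
\label{momentum}
\end{equation}
So $F_n$ is integrable. It is also Lipschitz in $t$, and thus tends to zero. By \eqref{split} and \eqref{z}, $z$ converges and $\dot x_n\to V_n$ for some $V_n$.

Since $r_n$ is bounded above and $w$ is bounded, $V_{n-1}\le V_n$. If this inequality is strict, contact $n$ eventually stays open. Hence after some time $T_1$ every maximal group of beads with a common limiting velocity is isolated. The energy of such a group, in the frame moving with that velocity, is conserved. Its limit is $I_\infty$ for the group containing the defect and zero for the others.

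If $I_\infty=0$, all these energies vanish for $t\ge T_1$, and so do $w$ and all forces. The initial point then lies in $\Phi_{-k}(\{w=\dot w=0\})$ for some integer $k$.
\end{proof}

\begin{lemma}\label{lem:rigid}
In a finite rigid chain all forces vanish after a finite time $T_1\ge0$. Each $r_n^\circ$ has finitely many simple zeros in $[0,\infty)$ and is nonnegative near each of its multiple zeros. For the impulse data, $r_n^\circ(t)>0$ for all $n>j$ and small $t>0$.
\end{lemma}

\begin{proof}
The first claim follows from the preceding proof with $I$ omitted. Next,
\[
\ddot r_n^\circ+q\,r_n^\circ=b,\qquad b=F_{n-1}^\circ/m_{n-1}^\circ+F_{n+1}^\circ/m_n^\circ\ge0,
\]
where $q=(1/m_{n-1}^\circ+1/m_n^\circ)(r_n^\circ)_+^{1/2}$ is bounded. Let $K(\cdot,s)$ solve $\ddot K+qK=0$ with value $0$ and slope $1$ at time $s$. By Sturm comparison there is $\ell>0$ such that $K(t,s)>0$ for $0<t-s<\ell$. If $r_n^\circ(a)=0$, then
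\[
r_n^\circ(t)=\dot r_n^\circ(a)K(t,a)+\int_a^tK(t,s)b(s)\,ds.
\]
So $r_n^\circ\ge0$ just after a multiple zero, and zeros of positive slope are at least $\ell$ apart. Reversing time gives the corresponding statements before a multiple zero and for zeros of negative slope. There are no simple zeros after $T_1$, since $r_n^\circ\le0$ there. The last claim follows from the same formula with $a=0$, by induction starting from $n=j+1$.
\end{proof}

\section{Analysis of the small mass ratio case}
\label{sec:small}

\subsection{Fourier transform of a contact force}

For $y\in C^2[a,b]$, integrating the derivative of $y^{1/2}\dot y$ over each component of $\{y>0\}$ gives
\begin{equation}
\frac12\int_{\{y>0\}}y^{-1/2}\dot y^2\,dt=\bigl[y_+^{1/2}\dot y\bigr]_a^b-\int_a^by_+^{1/2}\ddot y\,dt.
\label{star}
\end{equation}
Consequently $\frac d{dt}f(y)$ is absolutely continuous, and
\begin{equation}
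\int_a^b\Bigl|\frac{d^2}{dt^2}f(y)\Bigr|dt\le C\sup y_+^{1/2}\Bigl(\sup|\dot y|+\int_a^b|\ddot y|\,dt\Bigr).
\label{W21}
\end{equation}

The next lemma is a uniform version of the classical endpoint expansion of Fourier integrals~\cite{erdelyi}. It makes no assumption on the zeros of $y$, so it allows grazing contacts.

\begin{lemma}\label{lem:fourier}
Let $J$ be a compact interval, let $y\in C^3(J)$, and let $\chi\in C^3(\mathbb R)$ be supported in $J$. Let $t_k$ be the simple zeros of $y$ and $s_k=\dot y(t_k)$. Then
\begin{equation}
\sum_k|s_k|\le\sup_J|\dot y|+\int_J|\ddot y|\,dt.
\label{slopes}
\end{equation}
Moreover, for all $\omega>0$,
\begin{equation}
\int\chi f(y)e^{-i\omega t}dt=\frac{\Gamma(5/2)}{\omega^{5/2}}\sum_k\chi(t_k)|s_k|^{3/2}e^{-i\omega t_k-\frac{5\pi i}4\operatorname{sgn}s_k}+\mathcal E,
\label{fourier}
\end{equation}
where $|\mathcal E|\le C(1+|J|)\|\chi\|_{C^3}\|y\|_{C^3}^{3/2}\,\omega^{-3}$ with an absolute constant $C$.
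\end{lemma}

\begin{proof}
Take finitely many of the zeros. Bound the first slope by $\sup|\dot y|$. Bound each later slope by the integral of $|\ddot y|$ from a critical point between that zero and the previous one. This proves \eqref{slopes}.

Extend $y$ to a $C^3$ function on $\mathbb R$ with comparable norm, supported within distance one of $J$. By homogeneity we may assume that $y$, $\chi$ and their first three derivatives are bounded by one. Let $t_k$ now run over all simple zeros of the extension. The new ones have $\chi(t_k)=0$, and $\sum|s_k|\le C(1+|J|)$.

Every critical point is at distance at least $|s_k|$ from $t_k$. The intervals $J_k=\{|t-t_k|<|s_k|/2\}$ are therefore disjoint. Outside their union,
\begin{equation}
\dot y^2\le16|y|.
\label{glaeser}
\end{equation}
Indeed, suppose that $v=|\dot y(t)|$ satisfies $v^2>16|y(t)|$. Within distance $v/8$ of $t$ we have $|\dot y|\ge7v/8$. So $y$ has a zero $t_k$ there with $|s_k|\ge7v/8$, and $t\in J_k$.

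Choose an even $\theta\in C_c^\infty(-\frac12,\frac12)$ that equals one near zero, and put
\[
Y_k(t)=\chi(t_k)\,f\bigl(s_k(t-t_k)\bigr)\,\theta\Bigl(\frac{t-t_k}{s_k}\Bigr),\qquad Y=\chi f(y)-\sum_kY_k .
\]
Then $Y=0$ where $y\le0$, and $Y$ is $C^3$ where $y>0$. On the latter set,
\[
(y^{3/2})''=\tfrac34y^{-1/2}\dot y^2+\tfrac32y^{1/2}\ddot y,\qquad
(y^{3/2})'''=-\tfrac38y^{-3/2}\dot y^3+\tfrac94y^{-1/2}\dot y\ddot y+\tfrac32y^{1/2}y''' .
\]
Outside the $J_k$, inequality \eqref{glaeser} gives $|Y|+|Y'|+|Y''|\le Cy^{1/2}$ and $|Y'''|\le C$.

On $J_k$, write $x=(t-t_k)/s_k$. Both $y/(s_k^2x)$ and $\dot y/s_k$ lie within $|x|$ of one, and $|\chi-\chi(t_k)|\le|x|$. The most singular terms therefore cancel against those of $Y_k$. For $0<x<\frac12$ this leaves
\[
|Y|+|Y'|+|Y''|\le C|s_k|x^{1/2}\le Cy^{1/2},\qquad |Y'''|\le Cx^{-1/2}.
\]
Thus $J_k$ contributes at most $C|s_k|$ to $\int_{\{y>0\}}|Y'''|$, and this integral is at most $C(1+|J|)$. Three integrations by parts on each component of $\{y>0\}$ produce no boundary terms. Hence $|\int Ye^{-i\omega t}dt|\le C(1+|J|)\omega^{-3}$.

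Finally, for all $\nu>0$,
\[
\int_0^\infty x^{3/2}\theta(x)e^{-i\nu x}dx=\Gamma(5/2)e^{-5\pi i/4}\nu^{-5/2}+O(\nu^{-3}).
\]
For $\nu\ge1$ this is the endpoint expansion~\cite{erdelyi}, and for $\nu<1$ it is trivial. The transform of $Y_k$ is $\chi(t_k)s_k^4e^{-i\omega t_k}$ times this integral at $\nu=\omega|s_k|$, with the integral conjugated if $s_k<0$. This gives the $k$th term of \eqref{fourier} with error $O(|s_k|\omega^{-3})$. Summing over $k$ completes the proof.
\end{proof}

\subsection{Finite chain}

Let $T=T_1+1$, with $T_1$ from Lemma~\ref{lem:rigid}, and let $V_n^\circ$ be the final velocities of the rigid chain. For admissible data the two motions coincide on $[-\tau,0]$, with $w=0$. We control late times by the relative energy
\[
H=\tfrac12\sum m_n(\dot x_n-V_n^\circ)^2+\sum W(r_n)+I.
\]
Since $V_n^\circ$ is nondecreasing in $n$, we have $\dot H=-\sum F_n(V_n^\circ-V_{n-1}^\circ)\le0$. With \eqref{momentum}, this gives for $t\ge T$
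\begin{equation}
|\dot x_n(t)-V_n^\circ|+\int_T^\infty F_n\,ds\lesssim H(T)^{1/2},\qquad F_n(t)\lesssim H(T)^{3/5}.
\label{late}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:soft}]
On $[0,T]$ the forces are bounded uniformly in $\kappa$ and in $\eps\le1$. So are $z$, $\dot w$ and $w$. The equations for $x_n$ thus differ from the rigid ones by $O(\eps)$, and Gronwall's inequality gives $x_n-x_n^\circ=O(\eps)$ in $C^1[0,T]$. Hence $z(T)=\hat g^\circ(\omega)+O(\eps)$ and $H(T)=O(\eps)$. By \eqref{late}, $z$ changes by $O(\eps^{1/2})$ after time $T$. This proves \eqref{soft}.

By Lemma~\ref{lem:rigid}, $\hat g^\circ$ is entire. If it vanished identically for the impulse data, bead $0$ would stay at rest. So would the beads to its right, and then $F_0^\circ=F_1^\circ=0$. This contradicts the last claim of Lemma~\ref{lem:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stiff}]
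Put $\eta=\omega^{-2}$. In both limits $m_0-m_0^\circ=O(\eta)$.

\emph{Step 1: comparison on $[-\tau,T+1]$.} The energy bounds $g$ and $\dot g$, and
\[
w(t)=\eta\int_0^t\bigl(1-\cos\omega(t-s)\bigr)\dot g(s)\,ds=O(\eta).
\]
Thus $\ddot w=g-\omega^2w$ and all $\ddot r_n$ are bounded, and \eqref{W21} bounds $\int|\ddot g|$. The same formula holds with $\dot w,\ddot g$ in place of $w,\dot g$. So $\dot w=O(\eta)$, and $w'''=\dot g-\omega^2\dot w$ is bounded. It follows that $r_n$ is bounded in $C^3$. By Gronwall's inequality, $x_n-x_n^\circ$ and $r_n-r_n^\circ$ are $O(\eta)$ in $C^1$.

\emph{Step 2: the amplitude at time $T$.} Apply Lemma~\ref{lem:fourier} to $r_0$ and $r_1$, with a fixed $\chi$ that is supported in $(-\tau,T+1)$ and equals one on $[0,T]$. On $[T,T+1]$ we have $r_n\le C\eta$, so this interval contributes $O(\omega^{-3})$ to the integral.

In a small fixed neighborhood of each gap event, the corresponding $r_n$ has exactly one zero. Its time and slope differ from those of the event by $O(\eta)$, so its phase differs by $O(\omega^{-1})$.

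Away from these neighborhoods, $r_n^\circ$ is nonnegative near each of its zeros by Lemma~\ref{lem:rigid}. A nonnegative $C^2$ function satisfies $\dot y^2\le Cy$ near a zero (Glaeser's inequality~\cite{glaeser}). By compactness, $(\dot r_n^\circ)^2\lesssim|r_n^\circ|$ on the rest of $[0,T+1]$. Every remaining zero of $r_n$ therefore has slope $O(\eta^{1/2})$. By \eqref{slopes}, the sum of $|s_k|^{3/2}$ over these zeros is $O(\eta^{1/4})$. Altogether,
\begin{equation}
z(T)=\Gamma(5/2)\,\omega^{-5/2}S(\omega)+O(\omega^{-3}).
\label{zT}
\end{equation}

\emph{Step 3: all later times.} Now $H(T)=O(\eta^2)$. Estimate \eqref{late} alone would allow $z$ to change by $O(\omega^{-2})$, which exceeds \eqref{zT}. We estimate the change in $I$ instead.

Let $Z=\sup_{t\ge T}|z|$, which is $O(\eta)$, and put $\delta=\mu Z/\omega$ and $\rho_n=x_{n-1}-x_n$. We may assume $Z>0$. Then $r_0=\rho_0-\mu w$, $r_1=\rho_1+\mu w$ and $\mu|w|\le\delta$. Since $\dot I=\mu\dot wg=\sum_{n=0,1}F_n(\dot\rho_n-\dot r_n)$,
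\begin{equation}
\frac d{dt}\Bigl[I+\sum_{n=0,1}\bigl(W(r_n)-W(\rho_n-\delta)\bigr)\Bigr]=\sum_{n=0,1}D_n\dot\rho_n,\qquad D_n=F_n-f(\rho_n-\delta).
\label{adiabatic}
\end{equation}
If $V_{n-1}^\circ<V_n^\circ$, then $\rho_n$ stays below a negative constant for $t\ge T$, and the terms with index $n$ vanish. Otherwise \eqref{late} gives
\[
|\dot\rho_n|+F_n+\int_T^\infty\bigl(|\ddot\rho_n|+F_n\bigr)dt\lesssim\eta .
\]
In that case $0\le W(r_n)-W(\rho_n-\delta)\le2\delta F_n\lesssim\delta\eta$.

Where $r_n\le0$ we have $D_n=0$. Where $r_n>0$ we have $0\le D_n\le r_n^{1/2}\min(r_n,3\delta)$ and $0<\rho_n+\delta\le r_n+2\delta$. Treating $r_n\le3\delta$ and $r_n>3\delta$ separately, we get
\[
D_n^2\le C\delta^2F_n\,(\rho_n+\delta)^{-1/2}.
\]
The Cauchy--Schwarz inequality and \eqref{star} with $y=\rho_n+\delta$ now yield
\[
\int_T^\infty|D_n\dot\rho_n|\,dt\lesssim\delta\Bigl(\int_T^\infty F_n\,dt\Bigr)^{1/2}\Bigl(\int_{\{t\ge T,\ y>0\}}y^{-1/2}\dot y^2dt\Bigr)^{1/2}\lesssim\delta\eta .
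\]
By \eqref{adiabatic}, $I(t)-I(T)\lesssim\delta\eta$ for all $t\ge T$. Equivalently,
\[
|z(t)|^2=|z(T)|^2+O(Z\omega^{-3}).
\]
Taking the supremum and using \eqref{zT} gives $Z\lesssim\omega^{-5/2}$, so the error is $O(\omega^{-11/2})$. Formula \eqref{law1} follows from $\Gamma(5/2)^2=9\pi/16$ and $\mu\omega^{-5}=\kappa^{-5/2}\mu^{7/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) A nonzero trigonometric sum is almost periodic and does not tend to zero. If $j=-1$, the only event at $t=0$ is the closing of contact $0$, so $S\not\equiv0$. A small clearance does close, by Lemma~\ref{lem:rigid} and continuous dependence on the data. The first zero of $r_0^\circ$ is simple, again by Lemma~\ref{lem:rigid}. At that instant the beads $n\ge0$ are still at rest, so no event at contact $1$ cancels it.

(ii) We discard two null sets of data for the rigid chain. The first consists of those with $V_{n-1}^\circ=V_n^\circ$ for some $n$; their orbits lie in the hyperplane $\dot u_{n-1}=\dot u_n$ at some integer time. The second consists of those whose orbits meet the codimension-three subspace $r_0=r_1=0$, $\dot r_0=\dot r_1$.

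For the remaining data, contacts $0$ and $1$ start and end open, and one of them carries a force in between. By Lemma~\ref{lem:rigid}, its first and last zeros are two distinct events. A term of \eqref{S} can be cancelled only by a simultaneous event of equal slope at the other contact, which we have excluded. Thus $S$ has at least two frequencies. Their largest difference occurs exactly once in $|S|^2$, which is therefore not constant.

If $|S|$ is not constant, almost periodicity gives $a<b$ and $\ell$ such that every $\omega$-interval of length $\ell$ contains points with $|S|^2<a$ and points with $|S|^2>b$. Over three consecutive such intervals the prefactor in \eqref{law1} varies by a factor $1+o(1)$. So $I_\infty$ both rises and falls at arbitrarily small $\eps$.
\end{proof}

\subsection{Tails of the solitary wave}

Put $p=3/2$. Monotonicity and \eqref{profile} give $R(t+1)\le R(t)^p$ for $t\ge0$, which is the known doubly exponential bound~\cite{EP,SK}. We also need lower bounds and control of derivatives.

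\begin{lemma}\label{lem:tail}
As $t\to\infty$, $-\dot R/R\asymp p^t\asymp\ln(1/R)$. Moreover,
\begin{equation}
R(t-1)^p\le C(1+|\ln R(t)|)^2R(t)\quad(t\ge1),\qquad |R^{(k)}|\le C_k(1+|\ln R|)^kR\quad\text{on }\mathbb R .
\label{tail}
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal Ay=\Lambda*(pR^{1/2}y)$, so that $\dot R=\mathcal A\dot R$. A zero of $\dot R$ at $t\ge1$ would force $\dot R=0$ on $[t-1,t+1]$, and then on $[t,\infty)$. Hence $\dot R<0$ on $[1,\infty)$.

Take $a\ge2$ with $pR^{1/2}\le\frac12$ on $[a-1,\infty)$. We use the following comparison principle. If $y$ is bounded on $[a-1,\infty)$, $y\ge0$ on $[a-1,a]$, and $y\ge\mathcal Ay$ on $[a,\infty)$, then $y\ge0$ on $[a,\infty)$. It holds because the supremum of the negative part of $y$ is at most half of itself.

Let $\langle\cdot\rangle$ denote the average over $s\in[t-1,t+1]$ with probability density $\Lambda(t-s)R(s)^p/R(t)$. Then $\mathcal A(hR)(t)=p\langle h\rangle R(t)$ for any function $h$. Since $p\langle p^s\rangle\ge p^t$, the principle applies to $y=-\dot R-\gamma p^tR$ for small $\gamma>0$. Thus $-\dot R/R\ge\gamma p^t$ on $[a-1,\infty)$.

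For $t\ge a$, put $x=s-t+1$. By the bound just proved, the density is $xe^{-\gamma p^tx}$ times a nonincreasing function of $x\ge0$. Therefore $\langle x\rangle\le2/(\gamma p^t)$. As $p^x\le1+x$ on $[0,2]$, we obtain $p\langle p^s\rangle\le p^t+2/\gamma$. So $h(t)=p^t-4/\gamma$ satisfies $p\langle h\rangle\le h(t)$. Increase $a$ until $h>0$ on $[a-1,\infty)$, and apply the principle to $y=MhR+\dot R$ with $M$ large. This gives $-\dot R/R\le Mp^t$. Integration then gives $\ln(1/R)\asymp p^t$.

Restricting the integral in \eqref{profile} to $0\le x\le p^{-t}$ shows that $R(t)\ge cp^{-2t}R(t-1)^p$ for large $t$. This is the first bound in \eqref{tail}. The second is now known for $k\le1$. Since $R^{(k+2)}$ is the second difference of $(R^p)^{(k)}$, induction gives
\[
|R^{(k+2)}(t)|\le Cp^{kt}R(t-1)^p\le Cp^{(k+2)t}R(t)
\]
for large $t$. Positivity and evenness cover the remaining $t$.
\end{proof}

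\subsection{Scattering of the solitary wave}

Let $J=[-T,T+1]$. We write $A\preceq B$ if $A\lesssim\eps^{-\nu}B$ for every $\nu>0$, uniformly on the part of $J$ in question. Thus $L\preceq1$ and $e^{CT}\preceq1$. We call a quantity \emph{negligible} if it is smaller than every power of $\eps$. By Lemma~\ref{lem:tail}, $R$ and its derivatives are negligible for $|t|\ge T-2$.

\begin{proof}[Proof of Theorem~\ref{thm:wave}]
Put $d_n=u_n-U_n$, $\xi_n=r_n-R_n$ and $G_n=F_n-f(R_n)$. Then
\begin{equation}
\ddot d_n=G_n-G_{n+1}-\kappa w\delta_{n0}.
\label{d}
\end{equation}
The energy is bounded independently of $\eps$. Hence the solution is global, and $|G_n|\le C\|d\|$ in the supremum norm over $n$.

\emph{Step 1: early times.} We have $|w|\le|z|/\omega$ and $|\dot z|\le|g^\circ|+C\|d\|$. For $t\le0$, Lemma~\ref{lem:tail} gives $\int_{-\infty}^te^{C(t-s)}R(s)^p\,ds\lesssim R(t)^p$. Apply Gronwall's inequality first to $\|d\|+\|\dot d\|+|z|$ and then to \eqref{d} alone. The result is
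\begin{equation}
|z|\lesssim R(t)^p,\qquad \|d\|+\|\dot d\|\lesssim\omega^{-1}R(t)^p,\qquad t\le0.
\label{early}
\end{equation}
So $d$, $\dot d$, $w$ and the first three derivatives of $w$ are negligible at $t=-T$. The same holds for $\varphi$ and $\dot\varphi$.

\emph{Step 2: linear response.} For $k=0,1,2$, apply Duhamel's formula to $w^{(k)}-\omega^{-2}(g^\circ)^{(k)}$. On $J$ this gives
\begin{equation}
w^{(k)}=\omega^{-2}(g^\circ)^{(k)}+O(\omega^{-3})+O\Bigl(\omega^{-1}\int_{-T}^t\bigl|G_0^{(k)}-G_1^{(k)}\bigr|ds\Bigr).
\label{w}
\end{equation}
The case $k=0$, together with \eqref{d} and Gronwall's inequality, gives $d,\dot d,\ddot d\preceq\eps$. It follows that $\kappa w-\eps g^\circ\preceq\eps^{3/2}$. Also $|G_n-f'(R_n)\xi_n|\le|\xi_n|^{3/2}\preceq\eps^{3/2}$. Subtracting $\eps$ times \eqref{linear} from \eqref{d} and using Gronwall's inequality again, we find
\begin{equation}
(\xi_n-\eps\sigma_n)^{(k)}\preceq\eps^{3/2},\qquad k=0,1,2.
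\label{response}
\end{equation}

\emph{Step 3: higher derivatives.} Let $\lambda=\eps^{9/10}$. For a contact $m\in\{-1,0,1,2\}$, call the interval where $R_m\ge\lambda$ its \emph{core}. Call the two subintervals of $J$ where $R_m\le2\lambda$ its \emph{front} and \emph{rear tails}. By \eqref{tail}, $R_m^{(k)}\preceq R_m$ on the core and $R_m^{(k)}\preceq\lambda$ on the tails.

On the core, $G_m=R_m^p\bigl((1+q)^p-1\bigr)$ with $q=\xi_m/R_m$. Suppose that $\xi_m^{(i)}\preceq\eps$ for all $i<k$. Then $q^{(i)}\preceq\eps/R_m\le\eps^{1/10}$ for these $i$, and differentiation gives
\begin{equation}
G_m^{(k)}\preceq\eps+|\xi_m^{(k)}|\qquad\text{on the core.}
\label{core}
\end{equation}
On the tails, $r_m,\dot r_m,\ddot r_m\preceq\lambda$. Hence $\dot G_m\preceq\lambda^{3/2}$ there, and \eqref{W21} gives the same bound for $\int|\ddot G_m|$. Since $\lambda^{3/2}\le\eps$, we conclude that $\dot G_m\preceq\eps$ on $J$ and $\int_J|\ddot G_m|\preceq\eps$. Then \eqref{w} gives $\dot w,\ddot w\preceq\eps$.

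From now on $n\in\{0,1\}$. Differentiating $\ddot\xi_n=G_{n-1}-2G_n+G_{n+1}+(-1)^n\kappa w$, we obtain
\begin{equation}
\xi_n'''\preceq\eps,\qquad \int_J|\xi_n^{(4)}|\,dt\preceq\eps .
\label{four}
\end{equation}

\emph{Step 4: reduction to zeros.} By \eqref{z} and \eqref{early}, $z_{\rm osc}=\int\chi ge^{-i\omega t}dt$ up to a negligible error. Here $\chi$ is smooth and supported in $J$. It equals one on $[-T+1,T]$ and $\int_{t-T}^1\psi$ on $[T,T+1]$.

For each $n$, write $\chi=\chi_-+\chi_c+\chi_+$. We take $\chi_c=\Theta(R_n/\lambda)$, where $\Theta$ is smooth, zero on $[0,1]$ and one on $[2,\infty)$. The functions $\chi_-$ and $\chi_+$ are then supported in the front and rear tails. Each derivative of these cutoffs is $\preceq1$.

On the core, write $F_n=f(R_n)+G_n$. Integrate by parts six times in the first term, and four times in the second using \eqref{core} and \eqref{four}. This gives
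\[
\int\chi_cF_ne^{-i\omega t}dt\preceq\omega^{-6}+\eps\,\omega^{-4}\preceq\eps^3 .
\]
On each tail $\|r_n\|_{C^3}\preceq\lambda$, so Lemma~\ref{lem:fourier} applies with $\mathcal E\preceq\lambda^{3/2}\omega^{-3}\preceq\eps^{57/20}$. Both errors are smaller than $\omega^{-5/2}\eps^{3/2}\asymp\eps^{11/4}$. It remains to evaluate the sums over zeros in \eqref{fourier} up to $O((\eps L)^{3/2})$.

\emph{Step 5: the front tail.} Here $R(t)^p\preceq\lambda$; for $n=1$ this uses the first bound in \eqref{tail}. By \eqref{early}, $\xi_n,\dot\xi_n\preceq\eps^{7/5}$. At a zero of $r_n$ we have $R_n=-\xi_n$, so the slope is $\preceq\eps^{7/5}$ by \eqref{tail}. By \eqref{slopes}, the absolute slopes have sum $\preceq\lambda$. Hence $\sum|s_k|^{3/2}\preceq\eps^{7/10}\lambda=\eps^{8/5}$, which is within the allowed error.

\emph{Step 6: the rear tail.} This interval starts at a time that tends to infinity. On it, \eqref{beta} and \eqref{response} give
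\[
\xi_n=\eps(\alpha_n+\beta_nt+o(1)),\qquad \dot\xi_n=\eps(\beta_n+o(1)),\qquad \int|\ddot\xi_n|\,dt\lesssim\eps .
\]

If $\beta_n>0$, then $r_n>0$ and there are no zeros.

If $\beta_n=0$, all zeros lie in the subinterval where $R_n\le C\eps$. There Lemma~\ref{lem:tail} gives $\dot R_n\lesssim\eps L$ and
\[
\int|\ddot R_n|\,dt\lesssim\int(1+|\ln R_n|)\,|\dot R_n|\,dt\lesssim\eps L .
\]
By \eqref{slopes}, $\sum|s_k|^{3/2}\le(\sum|s_k|)^{3/2}\lesssim(\eps L)^{3/2}$.

If $\beta_n<0$, then $r_n$ is strictly decreasing on the rear tail. It is positive on the core and negative at time $T$. So it has exactly one zero $t_n$ in $(0,T+1]$, and
\[
R(t_n-n)=\eps\bigl(|\beta_n|t_n+O(1)\bigr).
\]
This is less than $\lambda$, so $\chi_+(t_n)=1$. Its logarithm is $-(1+o(1))L$, so Lemma~\ref{lem:tail} gives $t_n=\log_pL+O(1)$. Therefore $R(t_n-n)/R(\tau_n)\to1$.

Between $t_n-n$ and $\tau_n$ we have $-\dot R/R\asymp L$ and $\ddot R\lesssim L|\dot R|$. Hence $t_n-n-\tau_n=o(1/L)$, and
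\[
\dot r_n(t_n)=(1+o(1))\dot R(\tau_n)+O(\eps),\qquad |\dot R(\tau_n)|\asymp\eps L\ln L .
\]

The slopes $\dot r_n(t_n)$ are negative, so their terms in \eqref{fourier} share the phase factor $e^{5\pi i/4}$. Subtracting the contribution of $F_1$ from that of $F_0$ and forming $\frac\mu2|z_{\rm osc}|^2$ gives \eqref{law2}.
\end{proof}

\section{Conclusions and Future Challenges}
\label{sec:concl}

We have proved that a MwM defect in a finite Hertzian chain can trap energy permanently, as the simulations of Ref.~\cite{KVSD} indicated. We have also determined the amount for light or stiff resonators. At high frequency it is set by the speeds at which gaps close and open, and interference between these events makes it non-monotonic in the mass ratio. An exact solitary wave opens no gaps by itself. Those created by a light defect open at speeds of at most order $\eps L\ln L$, which turns the exponent $7/2$ into $13/2$.

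Several questions remain open. The upper bound in Theorem~\ref{thm:wave} is unconditional, but its sharpness depends on the signs of $\beta_0$ and $\beta_1$. These constants come from the parameter-free linear problem \eqref{linear}, and we have not determined them. Theorem~\ref{thm:wave} also covers only times $o(L)$; its extension to all times would require long-time control of the transmitted wave.

For the impulse data with $j\le-2$ and no clearance, \eqref{law1} holds, but we have not proved that $S\not\equiv0$. The fragmentation computed in Ref.~\cite{hinch} supports this. Finally, when $\eps$ and $\kappa$ are both of order one, only Theorem~\ref{thm:limit} applies. Our formulas therefore do not locate the maximum near $\eps=0.5$ observed in Ref.~\cite{KVSD}.

\begin{thebibliography}{99}
\bibitem{nesterenko} V. F. Nesterenko, \emph{Dynamics of Heterogeneous Materials} (Springer, New York, 2001).
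\bibitem{FW} G. Friesecke and J. A. D. Wattis, Commun. Math. Phys. \textbf{161}, 391 (1994).
\bibitem{EP} J. M. English and R. L. Pego, Proc. Amer. Math. Soc. \textbf{133}, 1763 (2005).
\bibitem{SK} A. Stefanov and P. G. Kevrekidis, J. Nonlinear Sci. \textbf{22}, 327 (2012); arXiv:1105.3364.
\bibitem{hinch} E. J. Hinch and S. Saint-Jean, Proc. R. Soc. Lond. A \textbf{455}, 3201 (1999).
\bibitem{KVSD} P. G. Kevrekidis, A. Vainchtein, M. Serra Garcia, and C. Daraio, \emph{Interaction of traveling waves with mass-with-mass defects within a Hertzian chain}, Phys. Rev. E \textbf{87}, 042911 (2013); arXiv:1212.1966.
\bibitem{hauver} S. Hauver, X. He, D. Mei, E. G. Charalampidis, P. G. Kevrekidis, E. Kim, J. Yang, and A. Vainchtein, \emph{Lattices with internal resonator defects}, arXiv:1804.04733.
\bibitem{vasconcellos} C. Vasconcellos, R. Zu\~niga, S. Job, and F. Melo, Phys. Rev. Applied \textbf{18}, 014078 (2022).
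\bibitem{KSX} P. G. Kevrekidis, A. G. Stefanov, and H. Xu, Lett. Math. Phys. \textbf{106}, 1067 (2016).
\bibitem{FGW} T. E. Faver, R. H. Goodman, and J. D. Wright, \emph{Solitary waves in mass-in-mass lattices}, arXiv:2002.05573.
\bibitem{DL} G. Deng and C. J. Lustri, \emph{Nanoptera in nonlinear woodpile chains with zero precompression}, arXiv:2105.02448.
\bibitem{HW} F. Hadadifard and J. D. Wright, \emph{Mass-in-mass lattices with small internal resonators}, arXiv:2009.12499.
\bibitem{rayleigh} Lord Rayleigh, \emph{On the production of vibrations by forces of relatively long duration, with application to the theory of collisions}, Philos. Mag. \textbf{11}, 283 (1906).
\bibitem{GZ} G. Gorni and G. Zampieri, \emph{A class of integrable Hamiltonian systems including scattering of particles on the line with repulsive interactions}, arXiv:1204.1713.
\bibitem{erdelyi} A. Erd\'elyi, \emph{Asymptotic Expansions} (Dover, New York, 1956), Sec.~2.8.
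\bibitem{glaeser} G. Glaeser, Ann. Inst. Fourier \textbf{13}(2), 203 (1963).
\end{thebibliography}

\end{document}
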